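\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\qed}{{}\hfill $\square$ \par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\F}{{\cal F}}
\newcommand{\D}{{\cal D}}
\newcommand{\B}{{\cal B}}
\newcommand{\set}{{\cal S}(m)}
\newcommand{\tm}{T_{max}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{Finite-time blowup in the two-dimensional quasilinear parabolic-parabolic Keller-Segel system: arbitrary domains and sharp conditions on the nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the planar parabolic-parabolic Keller-Segel system with diffusivity $\phi$ and sensitivity $\psi$. For supercritical nonlinearities with $\psi(s)\ge c_0s$, Cie\'slak and Stinner showed that radial solutions of low energy in a disc blow up in finite time. We prove this without symmetry, in every smooth bounded domain and under a weaker supercriticality assumption. The energy threshold depends on the data only through their mass, and the data below it are dense. We also determine which nonlinearities admit finite-time blowup for every mass in a disc. If $\phi$ and $\psi$ belong to a Hardy field and $\phi$ decays at most algebraically, this happens if and only if $s\phi(s)/\psi(s)\to0$ and $\int^\infty\frac{ds}{s\psi(s)}<\infty$. If only the first condition holds, low-energy solutions blow up in infinite time.
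\end{abstract}

\section{Introduction}\label{intro}
This paper concerns the Keller-Segel system \cite{KS}
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(\phi(u)\nabla u)-\nabla\cdot(\psi(u)\nabla v), & x\in\Omega,\ t>0,\\[1mm]
v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
\frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
for a cell density $u$ and a chemoattractant $v$ in a bounded domain $\Omega\subset\R^2$ with smooth boundary. By initial data we always mean functions $u_0\in C^0(\bar\Omega)$ and $v_0\in W^{1,\infty}(\Omega)$ which are positive in $\bar\Omega$. We assume that $\psi(s)=s\beta(s)$ and that $\phi,\beta\in C^2([0,\infty))$ are positive. For a fixed $s_0>1$ we put
\[
G(s):=\int_{s_0}^s\int_{s_0}^\sigma\frac{\phi(\tau)}{\psi(\tau)}\,d\tau\,d\sigma,\qquad
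H(s):=\int_0^s\frac{\sigma\phi(\sigma)}{\psi(\sigma)}\,d\sigma,\qquad
\Phi(s):=\int_0^s\phi(\sigma)\,d\sigma .
\]
Problem \eqref{0} has a positive classical solution on a maximal interval $(0,\tm)$, and $u$ is unbounded if $\tm<\infty$. The mass $m=\io u$ is conserved, and in a disc so is radial symmetry. The Liapunov functional and its dissipation rate,
\begin{align*}
\F(u,v)&:=\frac12\io|\nabla v|^2+\frac12\io v^2-\io uv+\io G(u),\\
\D(u,v)&:=\io(\Delta v-v+u)^2+\io\psi(u)\Big|\frac{\phi(u)}{\psi(u)}\nabla u-\nabla v\Big|^2,
\end{align*}
are related along solutions by
\begin{equation}\label{liap}
\frac{d}{dt}\F(u,v)=-\D(u,v).
\end{equation}
For these facts see \cite{W10,TW,CS12}.

Our starting point is the theorem of Cie\'slak and Stinner \cite[Theorem 1.1]{CS14}, whose proof extends the method of Winkler \cite{W13}. They assume that $\Omega$ is a disc, that
\begin{equation}\label{psi}
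\psi(s)\ge c_0s,\quad s\ge0,
\end{equation}
with some $c_0>0$, and that
\begin{equation}\label{old}
G(s)\le as(\ln s)^\mu,\qquad H(s)\le b\frac{s}{\ln s},\qquad s\ge s_0,
\end{equation}
with $a,b>0$ and $\mu\in(0,1)$. They conclude that radial data with $\|v_0\|_{W^{1,2}}\le A$ and $\F(u_0,v_0)\le-K(m)(1+A^2)$ lead to finite-time blowup, and that blowup occurs for every mass.

Later work has mainly addressed the prototypes $\phi(s)=(1+s)^{p-1}$ and $\psi(s)=s(1+s)^{q-1}$, for which the supercritical range is $p<q$ (see \cite{W10,TW,CS15}). All solutions are global if $q\le0$ \cite{W19}. Cao and Fuest \cite{CF} obtained radial solutions blowing up in finite time when $p<q<2p$, in addition to the case $q\ge1$ of \cite{CS14}. Their theorem for general nonlinearities still assumes \eqref{old}. For the semilinear system, radial finite-time blowup is due to Herrero and Vel\'azquez \cite{HV} and to Mizoguchi and Winkler \cite{MW}. Mao, Liu and Li \cite{MLL} recently proved a logarithmic energy-dissipation inequality in this radial setting. Restricting radial solutions gives blowup in sectors \cite{FL}. In general domains the published results known to us, such as \cite{HW}, give unboundedness but do not show that the blowup time is finite. Parabolic-elliptic versions of \eqref{0} are better understood. We refer to \cite{Na} for nonradial blowup, to \cite{WD} for the role of the condition $q>0$, and to \cite{DW} for the role of the ratio $s\phi(s)/\psi(s)$.

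We improve the theorem of \cite{CS14} in two directions. First, we remove the symmetry assumption and allow any domain. At the same time we replace \eqref{old} by
\begin{equation}\label{H0}
\frac{H(s)}{s}\to0\quad\mbox{as }s\to\infty
\end{equation}
together with
\begin{equation}\label{H1}
H(s)\ln s\le G(s)-\delta W(s)+bs,\quad s\ge s_0.
\end{equation}
Here $\delta\in(0,1)$, $b>0$, and either $W=G$ or $W(s)=s\sqrt{\ln(e+s)}$. Since $G\ge0$, the second inequality in \eqref{old} alone implies \eqref{H0} and \eqref{H1}.

\begin{theo}\label{theo1}
Let $\Omega\subset\R^2$ be any bounded domain with smooth boundary, and assume \eqref{psi}, \eqref{H0} and \eqref{H1}. For every $m>0$ there is $K(m)>0$ such that for all initial data in
\[
\B(m):=\Big\{(u_0,v_0)\ \Big|\ \io u_0=m,\ \F(u_0,v_0)\le-K(m)\Big\}
\]
the solution of \eqref{0} blows up at a finite time
\[
\tm\le K(m)\exp\big(\F(u_0,v_0)/K(m)\big).
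\]
For each $p\in[1,2)$, the set $\B(m)$ is dense in the set of all initial data of mass $m$ with respect to the norm of $L^1(\Omega)\times W^{1,p}(\Omega)$.
\end{theo}

Second, we ask exactly which nonlinearities admit finite-time blowup for every mass. Here we exclude oscillations at infinity. We call $(\phi,\psi)$ \emph{regular} if the germs of $\phi$ and $\psi$ at $+\infty$ lie in a common Hardy field, that is, in a field of germs closed under differentiation. This covers all functions built from $s$ and real constants by arithmetic operations, $\exp$ and $\ln$. Every Hardy field extends to one which contains $\R$ and is closed under primitives, exponentials and logarithms \cite{Ro}. We use only the following consequence: each function obtained from $\phi$, $\psi$ and $s$ by these operations is eventually monotone and eventually of one sign, and so has a limit in $[-\infty,\infty]$.

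\begin{theo}\label{theo2}
Let $(\phi,\psi)$ be regular. Assume either that \eqref{psi} holds and $\Omega$ is arbitrary, or that $\Omega$ is a disc and $\phi(s)\ge s^{-l}$ for some $l\ge1$ and all large $s$. Then the following are equivalent.
\begin{itemize}
\item[(a)] For every $m>0$ some solution of \eqref{0} of mass $m$ blows up in finite time.
\item[(b)] $\displaystyle\lim_{s\to\infty}\frac{s\phi(s)}{\psi(s)}=0$ \ and \ $\displaystyle\int_1^\infty\frac{ds}{s\psi(s)}<\infty$.
\end{itemize}
\end{theo}

Thus the sharp substitute for \eqref{psi} is Osgood's condition for the equation $\dot s=s\psi(s)$. In the case of nonlinear diffusion alone we obtain the following.

\begin{cor}
Let $\psi(s)=s$ and let $\phi$ belong to a Hardy field. Then, in any smooth bounded planar domain, finite-time blowup occurs for every mass if and only if $\phi(s)\to0$ as $s\to\infty$.
\end{cor}

When the integral in (b) diverges, blowup is postponed to infinite time.

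\begin{theo}\label{theo3}
Let $\Omega$ be arbitrary and let $(\phi,\psi)$ be regular with $s\phi(s)/\psi(s)\to0$ and $\int_1^\infty\frac{ds}{s\psi(s)}=\infty$. Then all solutions of \eqref{0} are global. For each $m>0$ there is $K(m)>0$ such that every solution of mass $m$ with $\F(u_0,v_0)\le-K(m)$ is unbounded. These data are dense in the sense of Theorem~\ref{theo1}.
\end{theo}

\begin{rem}\rm
(i) The pair $\psi(s)=s$, $\phi(s)=1/\ln\ln(3+s)$ violates both inequalities in \eqref{old}, but Theorem~\ref{theo1} applies to it by Lemma~\ref{lemreg}.

(ii) For $\phi(s)=(1+s)^{-2}$ and $\psi(s)=\frac{s}{1+s}\ln^\gamma(e+s)$, finite-time blowup occurs in a disc if and only if $\gamma>1$. For the prototypes above, (b) reads $q>\max\{p,0\}$.

(iii) When \eqref{psi} fails, we prove that (b) implies (a) only in a disc and under the algebraic lower bound on $\phi$. We do not know whether these two restrictions can be dropped. The converse implication needs neither.
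\end{rem}

\section{Strategy of the blowup proofs}\label{strategy}
As in \cite{W13,CS14}, we bound $-\F$ by a slowly growing function of $\D$. The radial integration used there is replaced by a virial identity, tested with a vector field which is adapted to $u$ on all scales at once. In Sections~\ref{strategy}--\ref{slow}, constants may depend on $\Omega$, $\phi$, $\psi$ and $m$, but not on $u$ or $v$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
\[
L(s):=\ln(e+s)+4\ln\ln(e+s).
\]
Note that \eqref{H0} gives $H(s)\le Cs$ for all $s\ge0$. It also gives $G(s)=o(s\ln s)$, because
\begin{equation}\label{GH}
\Big(\frac{G(s)}{s}\Big)'=\frac{H(s)-H(s_0)}{s^2}.
\end{equation}

Let $\set$ be the set of all $(u,v)\in C^1(\bar\Omega)\times C^2(\bar\Omega)$ with $u>0$, $\io u=m$ and $\frac{\partial v}{\partial\nu}=0$. For such a pair let
\[
f:=-\Delta v+v-u,\qquad g:=\frac{\phi(u)}{\sqrt{\psi(u)}}\nabla u-\sqrt{\psi(u)}\nabla v,
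\]
so that $\D=\|f\|_2^2+\|g\|_2^2$ and
\begin{equation}\label{force}
\nabla H(u)-u\nabla v=\frac{u}{\sqrt{\psi(u)}}\,g.
\end{equation}
Let $z>0$ solve $-\Delta z+z=u$ with $\frac{\partial z}{\partial\nu}=0$. Then $\|z\|_3\le C$ by elliptic regularity for $L^1$ data, and $\|v-z\|_{W^{2,2}}\le C\|f\|_2$. With $I:=\io uz=\|z\|_{W^{1,2}}^2$ we have
\begin{equation}\label{Fz}
-\F(u,v)=\frac I2-\io G(u)-\frac12\|v-z\|^2_{W^{1,2}}\le\frac I2-\io G(u).
\end{equation}

The next lemma is the main step towards Theorem~\ref{theo1}. We will need the exact factor $1$ in front of the integral.

\begin{lem}\label{lemmain}
Assume \eqref{H0}. Then all $(u,v)\in\set$ satisfy
\[
\frac I2\le\io H(u)L(u)+C\ln\big(2+\|\nabla H(u)-u\nabla z\|_1\big).
\]
\end{lem}

For radial functions we can replace \eqref{psi} by the weaker condition
\begin{equation}\label{beta}
\inf_{s\ge0}\ \beta(s)(1+H(s))^{1-\alpha}>0\quad\mbox{for some }\alpha\in(0,1).
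\end{equation}

\begin{lem}\label{lemrad}
Let $\Omega=B_R$ and assume \eqref{H0} and \eqref{beta}. Then all radial $(u,v)\in\set$ satisfy
\[
\frac I2\le\io H(u)L(u)+C\ln(2+\D(u,v)).
\]
\end{lem}

Both lemmata are proved in Section~\ref{main}. They yield the following estimates for the Liapunov functional.

\begin{theo}\label{theoFD}
Assume \eqref{H0} and \eqref{H1}. Then
\begin{equation}\label{FD0}
-\F(u,v)\le C\ln\Big(2+\|f\|_2+\Big\|\frac{u}{\sqrt{\psi(u)}}\,g\Big\|_1\Big)\quad\mbox{for all }(u,v)\in\set .
\end{equation}
Moreover,
\begin{equation}\label{FD}
-\F(u,v)\le C\ln(2+\D(u,v))
\end{equation}
holds on $\set$ if \eqref{psi} is satisfied, and for radial pairs in $\set$ if $\Omega=B_R$ and \eqref{beta} is satisfied.
\end{theo}
\proof Testing the equation for $z$ with $|\nabla(v-z)|\in W^{1,2}(\Omega)$ gives
\[
\io u|\nabla(v-z)|\le C\sqrt I\,\|f\|_2 .
\]
Hence \eqref{force} and Lemma~\ref{lemmain} imply
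\begin{equation}\label{2a}
\frac I2\le\io H(u)L(u)+C\ln(2+I)+C\ln(2+d)
\end{equation}
with $d=\|f\|_2+\|ug/\sqrt{\psi(u)}\|_1$. Under \eqref{psi} we have $d\le C\sqrt\D$. In the radial case Lemma~\ref{lemrad} gives \eqref{2a} with $d=\D$. It therefore suffices to deduce $-\F\le C\ln(2+d)$ from \eqref{2a}.

For large $s$ we have $4H(s)\ln\ln(e+s)\le\frac\delta2W(s)+Cs$. If $W=G$ this follows from $H(s)\le(G(s)+bs)/\ln s$, and otherwise from $H(s)\le Cs$. So \eqref{H1} gives $HL\le G-\frac\delta2W+C(1+s)$ on $[0,\infty)$, and
\begin{equation}\label{2b}
\frac I2-\io G(u)\le-\frac\delta2\io W(u)+c_1\ln(2+I)+C\ln(2+d).
\end{equation}
If $W=G$, we use $c_1\ln(2+I)\le\frac\delta4I+C$ and obtain
\[
\Big(1-\frac\delta2\Big)\Big(\frac I2-\io G(u)\Big)\le C\ln(2+d).
\]
In the other case let $w:=z/\sqrt I$. By Trudinger's inequality, $\io e^{2aw^2}\le C$ for some $a=a(\Omega)>0$. Distinguishing whether or not $u\le e^{aw^2}$, we see that $uw\le a^{-1/2}W(u)+we^{aw^2}$. Thus $\sqrt I=\io uw\le C(1+\io W(u))$, and the sum of the first two terms on the right of \eqref{2b} is bounded above. In both cases \eqref{Fz} completes the proof.
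\qed

\noindent{\bf Proof of Theorem~\ref{theo1}.} Let $C$ be the constant in \eqref{FD} and $K(m):=2C$. For data in $\B(m)$ the function $y(t):=-\F(u(t),v(t))$ satisfies $y\ge2C$. By \eqref{liap} and \eqref{FD},
\[
y'\ge e^{y/C}-2\ge\tfrac12e^{y/C}.
\]
Hence $\tm\le2Ce^{-y(0)/C}$, which implies the stated bound.

To prove density, take any initial data $(u_0,v_0)$ of mass $m$, a disc $B_r(x_0)\subset\Omega$, and a nonnegative $\eta\in C_0^\infty(B_1)$ of integral $1$. For $\eps\in(0,1)$ and $\lambda\in(0,r)$ put
\[
u_\lambda:=(1-\eps)u_0+\frac{\eps m}{\lambda^2}\,\eta\Big(\frac{x-x_0}{\lambda}\Big),\qquad
v_\lambda:=v_0+\frac{\eps m}{2\pi}\ln_+\frac{r}{\max\{|x-x_0|,\lambda\}} .
\]
These data have mass $m$. Their distance from $(u_0,v_0)$ in $L^1\times W^{1,p}$ is $O(\eps)$, uniformly in $\lambda$. As $\lambda\to0$,
\[
\frac12\|v_\lambda\|^2_{W^{1,2}}=\frac{\eps^2m^2}{4\pi}\ln\frac1\lambda+O(1),\qquad
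\io u_\lambda v_\lambda\ge\frac{\eps^2m^2}{2\pi}\ln\frac r\lambda ,
\]
while $\io G(u_\lambda)=o(\ln\frac1\lambda)$ because $G(s)=o(s\ln s)$. Therefore $\F(u_\lambda,v_\lambda)\to-\infty$.
\qed

For Theorem~\ref{theo2} we need four more lemmata.

\begin{lem}\label{lemreg}
If $(\phi,\psi)$ is regular and $s\phi(s)/\psi(s)\to0$, then \eqref{H0} and \eqref{H1} hold.
\end{lem}
\proof Clearly $\vartheta(s):=H(s)/s\to0$, so $\gamma(s):=-s\ln s\cdot\vartheta'(s)/\vartheta(s)$ is eventually positive. From \eqref{GH} we get
\[
G(s)=s\int_{s_0}^s\frac{\vartheta(\tau)}{\tau}\,d\tau+O(s),\qquad
G(s)-H(s)\ln s=s\int_{s_0}^s\frac{\gamma(\tau)\vartheta(\tau)}{\tau}\,d\tau+O(s).
\]
If $\lim\gamma>0$, this gives \eqref{H1} with $W=G$. If $\gamma\to0$, then $\vartheta\ge(\ln s)^{-1/4}$ eventually. Moreover, $\vartheta\to0$ means that $\int^\infty\frac{\gamma(s)}{s\ln s}\,ds=\infty$, so regularity forces $\gamma\ge(\ln s)^{-1/4}$ eventually. Then \eqref{H1} holds with $W(s)=s\sqrt{\ln(e+s)}$.
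\qed

When \eqref{beta} fails we use a comparison argument instead of the Liapunov functional. It is given in Section~\ref{slow}.

\begin{lem}\label{lemslow}
Let $\Omega=B_R$, let $(\phi,\psi)$ be regular and satisfy (b), and let $\phi(s)\ge s^{-l}$ for some $l\ge1$ and all large $s$. If \eqref{beta} fails, then for every $m>0$ there is a radial solution of mass $m$ with $\tm\le1$.
\end{lem}

The necessity of (b) rests on the next two statements, which are proved in Section~\ref{global}.

\begin{lem}\label{lemglobal}
Under the assumptions of Theorem~\ref{theo3}, all solutions are global.
\end{lem}

\begin{lem}\label{lemsmall}
If $\limsup_{s\to\infty}H(s)/s>0$, then all solutions of sufficiently small mass are global and bounded.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{theo2}.} Assume (b). Then \eqref{H0} and \eqref{H1} hold by Lemma~\ref{lemreg}. Under \eqref{psi}, Theorem~\ref{theo1} gives (a). If $\Omega=B_R$ and \eqref{beta} holds, we repeat the proof of Theorem~\ref{theo1} for radial solutions, taking $x_0=0$ and constant $u_0,v_0$ in the construction of the data. The remaining case is Lemma~\ref{lemslow}.

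Conversely, assume (a). The limit of $H'(s)=s\phi(s)/\psi(s)$ exists by regularity, and it is zero by Lemma~\ref{lemsmall}. The integral in (b) then converges by Lemma~\ref{lemglobal}.
\qed

\section{Main estimates}\label{main}
For a Lipschitz vector field $X$ on $\R^2$ we write
\[
[X](x,y):=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
This kernel comes from the symmetrization of the Newtonian force, which is familiar from the parabolic-elliptic theory \cite{Na,SS}. We construct a field for which $[X]$ reproduces the logarithmic kernel on average, while $\nabla\cdot X$ is large only on small sets.

\begin{lem}\label{lemfield}
Let $\rho\ge0$ be bounded and compactly supported in $\R^2$, with $\int\rho\le\bar m$, and let $N\ge1$ be an integer. There are $X\in C_0^\infty(\R^2;\R^2)$ and open sets $U_j$, $j\ge N$, such that
\[
|X|\le Ce^{-N},\qquad\nabla\cdot X\le2\sum_{j\ge N}\one_{U_j},\qquad|U_j|\le16\pi\bar m\,j^2e^{-2j},
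\]
and
\begin{equation}\label{kernel}
\int\Big|[X](x,y)-\ln_+\frac{e^{-N}}{|x-y|}\Big|\,\rho(y)\,dy\le C(1+\bar m)\quad\mbox{for all }x\in\R^2 .
\end{equation}
Here $C$ is an absolute constant.
\end{lem}
\proof Fix $j\ge N$, and put $r:=e^{-j}$ and $\mu(x):=\int_{B_r(x)}\rho$. Choose points $x_1,x_2,\dots$ successively, with $x_i$ maximizing the continuous function $\mu$ on the compact set
\[
\{\mu\ge j^{-2}\}\setminus\bigcup_{n<i}B_{8r}(x_n),
\]
until this set is empty. The discs $B_{4r}(x_i)$ are disjoint, so there are at most $\bar mj^2$ points. For large $j$ there are none, since $\rho$ is bounded. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,3]$ and $\zeta=0$ on $[4,\infty)$, and define
\[
X_j(x):=\sum_i(x-x_i)\,\zeta\Big(\frac{|x-x_i|}{r}\Big),\qquad U_j:=\bigcup_iB_{4r}(x_i).
\]
Then $|X_j|\le4r$, $\nabla\cdot X_j\le2\cdot\one_{U_j}$ and $|[X_j](x,y)|\le C\min\{1,r/|x-y|\}$.

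If $|x-x_i|<2r$ for some $i$, then $[X_j](x,y)=1$ whenever $0<|x-y|<r$. For every other $x$ we claim that
\[
\mu(x)\le j^{-2}+\int_{r\le|x-y|\le9r}\rho(y)\,dy .
\]
Indeed, if $\mu(x)\ge j^{-2}$, let $i$ be the first index with $|x-x_i|<8r$. Then $\mu(x)\le\mu(x_i)$ by the choice of $x_i$. As $|x-x_i|\ge2r$, the disc $B_r(x_i)$ lies in the annulus above, which proves the claim. Consequently, for all $x$,
\[
\int\big|[X_j](x,y)-\one_{\{|x-y|<e^{-j}\}}\big|\,\rho(y)\,dy
\le Cj^{-2}+C\int_{|x-y|\ge e^{-j}}\frac{e^{-j}}{|x-y|}\,\rho(y)\,dy .
\]
For each $y$ the weights in the last integral form a geometric series in $j$ with sum at most $2$. So the right-hand sides add up to at most $C(1+\bar m)$. Finally, $\sum_{j\ge N}\one_{\{|x-y|<e^{-j}\}}$ differs from the logarithm in \eqref{kernel} by at most $1$. Hence $X:=\sum_{j\ge N}X_j$ has all the required properties.
\qed

\begin{lem}\label{lemsets}
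Assume \eqref{H0}, and let $U_j\subset\R^2$, $j\ge1$, be open sets with $|U_j|\le c\,j^2e^{-2j}$. Then there is $w\ge0$ with $\int_{\R^2}w\le Cc$ such that
\[
2H(s)\sum_j\one_{U_j}(x)\le H(s)L(s)+Cs+w(x)\quad\mbox{for all }s\ge0,\ x\in\R^2 .
\]
\end{lem}
\proof Let $k_j:=e^{2j}j^{-4}$ and $w:=2\sum_jH(k_j)\one_{U_j}$. Then $\int w\le Cc\sum j^{-2}$. As $H$ increases, $w$ bounds the contribution of all $j$ with $k_j\ge s$. If $k_j<s$, then $2j<\ln s+4\ln j$. This gives first $j\le C\ln(e+s)$ and then $2j\le L(s)+C$. So these indices contribute at most $H(s)(L(s)+C)$.
\qed

\noindent{\bf Proof of Lemma~\ref{lemmain}.} We cover $\bar\Omega$ by finitely many charts. In the interior we use the identity on a disc $D$ compactly contained in $\Omega$. Near a boundary point we use a conformal map $\Psi$ from a half-disc $D\cap\{x_2\ge0\}$ onto a neighbourhood of the point in $\bar\Omega$, which sends the diameter into $\partial\Omega$ and is a smooth diffeomorphism up to the boundary. Such a map exists by the Riemann mapping theorem and the Kellogg-Warschawski theorem. We extend it to the disc $D$ by $\Psi(x_1,x_2):=\Psi(x_1,|x_2|)$.

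Fix a smooth partition of unity subordinate to the charts, and consider one of its functions $\chi$. A tilde denotes composition with the corresponding chart, and $J$ is the absolute value of its Jacobian. The function $J$ is Lipschitz and positive on $\bar D$, and $\tilde\chi$ is Lipschitz with compact support in $D$. By conformal invariance and the Neumann condition,
\[
-\Delta\tilde z=J\tilde u-J\tilde z\quad\mbox{weakly in the whole disc }D .
\]
Put $\rho:=J\tilde u\one_D$, so that $\int\rho\le2m$, and let
\[
V(x):=\frac1{2\pi}\int\ln\frac1{|x-y|}\,\rho(y)\,dy .
\]
Then $\Delta(\tilde z-V)=J\tilde z$, and both $\tilde z$ and $V$ are bounded in $L^3(D)$. Interior $W^{2,3}$ estimates give
\begin{equation}\label{zV}
|\tilde z-V|+|\nabla(\tilde z-V)|\le C\quad\mbox{on }{\rm supp}\,\tilde\chi .
\end{equation}

Let $\Gamma:=\|\nabla H(u)-u\nabla z\|_1$ and $N:=\lceil\ln(2+\Gamma)\rceil$, and take $X$ from Lemma~\ref{lemfield}. Since $|X|\le Ce^{-N}$,
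\[
\Big|\int_DJ\tilde\chi X\cdot\big(\nabla H(\tilde u)-\tilde u\nabla\tilde z\big)\Big|\le Ce^{-N}\Gamma\le C .
\]
We integrate by parts and use \eqref{zV}, the bound $\int_DH(\tilde u)\le C$ and Lemma~\ref{lemsets}. This yields
\begin{equation}\label{3a}
-\int\rho\,\tilde\chi X\cdot\nabla V\le\int_DJ\tilde\chi H(\tilde u)\,\nabla\cdot X+C\le\int_DJ\tilde\chi H(\tilde u)L(\tilde u)+C .
\end{equation}
On the other hand, $|[\tilde\chi X](x,y)-\tilde\chi(x)[X](x,y)|\le C$ because $\tilde\chi$ is Lipschitz and $X$ is bounded. Symmetrization, \eqref{kernel} and \eqref{zV} therefore give
\begin{align*}
-\int\rho\,\tilde\chi X\cdot\nabla V
&=\frac1{4\pi}\iint[\tilde\chi X](x,y)\,\rho(x)\rho(y)\,dx\,dy\\
&\ge\frac1{4\pi}\iint\tilde\chi(x)\Big(\ln\frac1{|x-y|}-N\Big)\rho(x)\rho(y)\,dx\,dy-C\\
&\ge\frac12\int_DJ\tilde\chi\tilde u\tilde z-CN .
\end{align*}
We combine this with \eqref{3a} and return to $\Omega$. For a boundary chart both integrals acquire the same factor $2$. In either case,
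\[
\frac12\io\chi uz\le\io\chi H(u)L(u)+CN .
\]
Summing over the partition of unity proves the lemma.
\qed

For radial functions we use from now on the notation
\[
M(r):=\int_0^r\tau u(\tau)\,d\tau,\qquad Z(r):=-rv_r(r).
\]

\noindent{\bf Proof of Lemma~\ref{lemrad}.} We use the quasilinear form of a mass identity from \cite{MW,MLL}. By \eqref{force},
\[
\Big(r^2H(u)+\frac{M^2}2\Big)_r=2rH(u)+ru(M-Z)+r^2\sqrt{\frac{u}{\beta(u)}}\;g\cdot\frac{x}{|x|}.
\]
Here $|M-Z|=|\int_0^r\tau(v-f)\,d\tau|\le Cr(1+\|f\|_2)$. Let $B:=1+\max_rr^2(1+H(u))$. Then \eqref{beta} gives $r^2/\beta(u)\le Cr^{2\alpha}B$. Integrating and applying the Cauchy-Schwarz inequality, we find
\[
r^2H(u)+\frac{M^2}2\le2\int_0^r\tau H(u)\,d\tau+Cr(1+\|f\|_2)+Cr^\alpha\sqrt B\,\|g\|_2 .
\]
Taking the maximum over $r$ shows that $B\le C(1+\D)$. Inserting this bound again,
\[
M^2(r)\le4\int_0^r\tau H(u)\,d\tau+Cr^\alpha(1+\D).
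\]
We use this for $r<r_0:=\min\{R,1\}(1+\D)^{-1/\alpha}$, and $M\le m$ for $r\ge r_0$. Since $|rz_r+M|=\int_0^r\tau z\,d\tau\le Cr$, Fubini's theorem yields
\[
\frac I2\le\pi\int_0^R\frac{M^2}{r}\,dr+C\le2\io H(u)\ln_+\frac1{|x|}+C\ln(2+\D).
\]
As $\ln_+\frac1{|x|}\le1+\sum_{j\ge1}\one_{\{|x|<e^{-j}\}}$, the claim follows from Lemma~\ref{lemsets}.
\qed

\section{Slowly growing sensitivity}\label{slow}
Throughout this section the assumptions of Lemma~\ref{lemslow} are in force. We put $m_0:=\frac m{2\pi}$ and $\kappa:=\frac{m_0}{32}$. Radial solutions satisfy
\begin{equation}\label{Meq}
M_t=r\Phi(u)_r+\psi(u)Z,\qquad M-Z=\frac1{2\pi}\int_{B_r}(v+v_t).
\end{equation}
Comparison arguments for $M$ go back to J\"ager and Luckhaus \cite{JL} in the parabolic-elliptic case. The additional difficulty here is the term $v_t$. We estimate its local averages in $L^1$ with respect to time, and we let the subsolution retreat whenever they are large.

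\begin{lem}\label{lemprop}
For large $s$, $\psi$ increases to $\infty$ and $\beta$ decreases to $0$. For all $n\ge1$ and $\eps>0$,
\begin{equation}\label{betaPhi}
\beta(s)\Phi(s^n)\to0\quad\mbox{and}\quad s^{-\eps}\Phi(s)\to0\quad\mbox{as }s\to\infty .
\end{equation}
The strictly concave function
\[
E(k):=\int_0^k\exp\Big(-\frac2\kappa\int_0^s\frac{\phi(\tau)}{1+\psi(\tau)}\,d\tau\Big)\,ds
\]
satisfies $kE'(k)/E(k)\to1$ as $k\to\infty$, and there is $C_*>0$ with
\begin{equation}\label{psiE}
\frac{E(k)}{E(\sigma)}\,\psi(\sigma)\le C_*\psi(k)\quad\mbox{for }0<k\le\sigma .
\end{equation}
\end{lem}
\proof By regularity, the failure of \eqref{beta} means that $\beta(1+H)^{1-\alpha}\to0$ for all $\alpha\in(0,1)$. Together with (b), this gives the first statement. It also gives $1+H\le C\beta^{-2}$ and
\[
\Phi(s)=\int_0^s\beta H'\le C_\alpha(1+H(s))^\alpha\le C_\alpha'\,\beta(s)^{-2\alpha}.
\]
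For large $s$ we have $\frac1s\le\beta(s)<1$. So $-\ln\beta(s)/\ln^2s$ is positive and tends to $0$, and hence eventually decreases. Thus $\beta(s^n)\ge\beta(s)^{n^2}$ for large $s$. Choosing $\alpha<1/(2n^2)$ proves the first limit in \eqref{betaPhi}. It implies $\Phi(s^n)\le s$ for large $s$, which gives the second.

By (b), $kE''(k)/E'(k)\to0$. Hence $E'(k)=k^{o(1)}$, and $kE'/E\to1$ by l'H\^opital's rule. Eventually either $\beta\le s^{-1/2}$ or $\psi\ge s^{1/2}$. In the latter case $\int^\infty\phi/\psi<\infty$ by \eqref{betaPhi}, so $E'$ is bounded away from zero. In both cases $\psi/E\sim\beta/E'\to0$, and so $\psi/E$ eventually decreases. As $\psi/E$ extends to a positive continuous function on $[0,\infty)$, \eqref{psiE} follows.
\qed

We consider smooth positive radial $u_0$ of mass $m$ which are constant near $\partial\Omega$, and we let $v_0$ solve $-\Delta v_0+v_0=u_0$ with $\frac{\partial v_0}{\partial\nu}=0$. By Schauder theory, $u_t$ and $v_t$ are then continuous on $\bar\Omega\times[0,\tm)$.

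\begin{lem}\label{lemF}
For $\lambda\in(0,\frac12]$ consider the continuous function
\[
F_\lambda(t):=\sup_{0<r<R}\frac{|M(r,t)-Z(r,t)|}{r(r+\lambda)}.
\]
There is $C>0$, independent of $\lambda$ and $u_0$, such that
\[
\int_0^TF_\lambda(t)\,dt\le C\,\Phi(\lambda^{-4})\ln\frac1\lambda\qquad\mbox{whenever }T\le1\mbox{ and }T<\tm .
\]
\end{lem}
\proof Write $A:=\Phi(\lambda^{-4})\ln\frac1\lambda$ and $\omega(r):=r(r+\lambda)$. Let $e^{s\Delta}$ be the Neumann heat semigroup and $\zeta_r(\cdot,s):=e^{s(\Delta-1)}\one_{B_r}$. By the choice of $v_0$,
\[
v(t)=\int_0^\infty e^{s(\Delta-1)}u((t-s)_+)\,ds,\qquad v_t(t)=\int_0^te^{s(\Delta-1)}u_t(t-s)\,ds .
\]
The first formula gives $\|\nabla v(t)\|_1\le C$ and
\[
\int_{B_r}v\le m\int_0^\infty\|\zeta_r(\cdot,s)\|_\infty\,ds\le Cr^2\ln\frac{eR}r\le CA\,\omega(r).
\]
The second gives
\begin{equation}\label{vt}
\int_{B_r}v_t(t)=\int_0^t\io\Big\{\Phi(u)(t-s)\,\Delta\zeta_r(s)+(\psi(u)\nabla v)(t-s)\cdot\nabla\zeta_r(s)\Big\}\,dx\,ds .
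\end{equation}
For $s\le1$ and $i\le2$, the $x$-derivatives of order $i$ of the Neumann heat kernel are bounded by $Cs^{-1-i/2}e^{-c|x-y|^2/s}$, see \cite{EI}. Consequently, with a smaller $c>0$,
\begin{equation}\label{zeta}
|D^i\zeta_r(x,s)|\le Cs^{-i/2}\min\Big\{1,\frac{r^2}s\Big\}\,e^{-c(|x|-r)^2/s},\qquad i=1,2 .
\end{equation}
For $|x|<r$ and $s<r^2$ one uses here that $D^i\zeta_r=-D^ie^{s(\Delta-1)}\one_{\Omega\setminus B_r}$.

We begin with the first term in \eqref{vt}. By \eqref{zeta} we have $\|\Delta\zeta_r\|_p\le Cs^{-1}\min\{1,r^2/s\}(r\sqrt s+s)^{1/p}$, so
\[
\int_0^1\|\Delta\zeta_r\|_1\,ds\le Cr^2\ln\frac{eR}r\le C\omega(r)\ln\frac1\lambda,\qquad
\int_0^1\|\Delta\zeta_r\|_{4/3}\,ds\le Cr^{3/2}\le\frac{C\omega(r)}{\sqrt\lambda}.
\]
Since $\Phi(s)\le Cs^{1/8}$ for $s\ge1$, we also have
\begin{equation}\label{split}
\Phi(u)\le\Phi(\lambda^{-4})+C\sqrt\lambda\,u^{1/4}.
\end{equation}
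By H\"older's inequality, the first term in \eqref{vt} is at most $CA\,\omega(r)$ in modulus.

For the second term let $\Gamma(x,s):=\sup_r|\nabla\zeta_r(x,s)|/\omega(r)$. Note that $\min\{1,r^2/s\}\le\omega(r)/\omega(\sqrt s)$. If $s\ge|x|^2$, we use $\nabla\zeta_r(0,s)=0$ and \eqref{zeta} with $i=2$ to get
\[
\Gamma(x,s)\le\frac{C|x|}{s\,\omega(\sqrt s)}\le\frac{C|x|\,s^{-3/2}}{|x|+\lambda}.
\]
If $s<|x|^2$, then $\Gamma(x,s)\le Cs^{-1/2}/\omega(|x|)$. Indeed, for $r\ge|x|/2$ this is immediate from \eqref{zeta}. For $r<|x|/2$ it follows from the Gaussian factor and $\omega(|x|)/\omega(\sqrt s)\le|x|^2/s$. Altogether $\int_0^1\Gamma(x,s)\,ds\le C/(|x|+\lambda)$. By \eqref{Meq} and Fubini's theorem we arrive at
\begin{equation}\label{4a}
\int_0^TF_\lambda\,dt\le CA+c_1\int_0^T\int_0^R\frac{\psi(u)|Z|}{r+\lambda}\,dr\,dt .
\end{equation}

Now write $|Z|=Z+2Z_-$. By \eqref{Meq} and an integration by parts, whose boundary term is nonpositive,
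\[
\int_0^T\int_0^R\frac{\psi(u)Z}{r+\lambda}\,dr\,dt\le\int_0^R\frac{M(r,T)}{r+\lambda}\,dr+\int_0^T\int_0^R\frac{\lambda\,\Phi(u)}{(r+\lambda)^2}\,dr\,dt\le CA .
\]
The last step uses \eqref{split} and
\[
\int_0^R\frac{\lambda u^{1/4}}{(r+\lambda)^2}\,dr\le m_0^{1/4}\Big(\int_0^\infty\frac{\lambda^{4/3}r^{-1/3}}{(r+\lambda)^{8/3}}\,dr\Big)^{3/4}=\frac C{\sqrt\lambda}.
\]
Since $M\ge0$, we have $Z_-\le\omega F_\lambda$. Since $\beta\to0$, we have $\psi(u)\le\eps u+C_\eps$ for each $\eps>0$. Hence, for any $r_1>0$,
\[
\int_0^R\frac{\psi(u)Z_-}{r+\lambda}\,dr\le(\eps m_0+C_\eps r_1^2)F_\lambda+\frac{C_\eps}{r_1}\|\nabla v\|_1 .
\]
We fix $\eps$ and then $r_1$ so that $2c_1(\eps m_0+C_\eps r_1^2)\le\frac12$. The term containing $F_\lambda$ is then absorbed by the left-hand side of \eqref{4a}.
\qed

From now on we regard $M$ as a function of $\xi=r^2/2\in[0,R^2/2]$. Then $M_\xi=u$ and
\begin{equation}\label{Mxi}
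M_t=2\xi\,\phi(M_\xi)M_{\xi\xi}+\psi(M_\xi)Z .
\end{equation}
For $\mu\in[\frac{m_0}4,\frac{m_0}2]$ and large $\sigma$ let
\[
a:=\sigma^{-l-1},\qquad d:=\tfrac54\sigma^{-l},\qquad\Lambda:=\frac{\mu+d}{E(\sigma)},\qquad\xi_1:=\Lambda E'(\sigma).
\]
As $\sigma\to\infty$ we have $\sigma\xi_1\to\mu$ uniformly in $\mu$, and so $2a<\xi_1<\Lambda<R^2/2$ for large $\sigma$. We define
\[
Y(\xi;\sigma,\mu):=\left\{\begin{array}{ll}
\frac{\sigma}{4a}(\xi^2-a^2), & 0\le\xi\le2a,\\[1mm]
\sigma\xi-d, & 2a\le\xi\le\xi_1,\\[1mm]
\mu+k\xi-\Lambda E(k),\ \mbox{ where }\Lambda E'(k)=\xi, & \xi_1\le\xi\le\Lambda,\\[1mm]
\mu, & \xi\ge\Lambda .
\end{array}\right.
\]
This function is $C^1$ in all its variables and piecewise $C^2$ in $\xi$, with $0\le Y_\xi\le\sigma$. Direct differentiation gives
\begin{equation}\label{Yin}
Y_\mu=0,\qquad\sigma\xi\le\sigma Y_\sigma\le(l+1)\sigma\xi\qquad\mbox{for }a\le\xi\le\xi_1 .
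\end{equation}
On $[\xi_1,\Lambda]$ we have $Y_\xi=k$. With $p:=E(k)/E(\sigma)\in[0,1]$ we find there $\sigma Y_\sigma=p(\sigma\xi_1+ld)$ and, by the concavity of $E$, $k\xi\le\Lambda E(k)=(\mu+d)p$. Therefore, on this interval and for large $\sigma$,
\begin{equation}\label{Yout}
\begin{array}{c}
Y_\mu=1-p,\qquad\frac{m_0}8p\le\sigma Y_\sigma\le m_0p,\qquad k\xi\le m_0p,\\[2mm]
Y\ge4\kappa,\qquad2\xi\phi(k)Y_{\xi\xi}=-\kappa(1+\psi(k)).
\end{array}
\end{equation}
Finally, put
\[
c_2:=\min\Big\{\frac1{4(l+1)},\frac1{32C_*}\Big\},\qquad\tau(S):=\frac{2\ln S}{c_2\psi(\sqrt S)},\qquad\eta(S):=4\kappa\tau(S)+S^{-1/9}.
\]

\begin{lem}\label{lemstep}
There is $S_*$, independent of $u_0$, with the following property. Let $S\ge S_*$, $t_0\ge0$, $t_0+\tau(S)\le1<\tm$ and $\frac{m_0}4+\eta(S)\le\mu_0\le\frac{m_0}2$. Suppose that $M(\cdot,t_0)>Y(\cdot\,;S,\mu_0)$ on $[0,R^2/2]$. Then there are $t_1\in(t_0,t_0+\tau(S)]$ and $\mu_1\in[\mu_0-\eta(S),\mu_0]$ such that $M(\cdot,t_1)>Y(\cdot\,;S^2,\mu_1)$ on $[0,R^2/2]$.
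\end{lem}
\proof Let $F:=F_\lambda$ with $\lambda:=S^{-l-1}$. Define $\sigma(t)$ and $\mu(t)$ by $\sigma(t_0)=S$, $\mu(t_0)=\mu_0$ and
\[
\frac{\sigma'}{\sigma}=c_2\psi(\sqrt S)-32\beta(S^{1/4})F,\qquad\mu'=-4\kappa-S^{-1/8}F .
\]
By Lemma~\ref{lemF} and \eqref{betaPhi}, for large $S$ we have
\[
32\beta(S^{1/4})\int_0^1F\le\frac12\ln S,\qquad S^{-1/8}\int_0^1F\le S^{-1/9}.
\]
Hence $\sigma$ reaches $S^2$ at a first time $t_1\le t_0+\tau(S)$. On $[t_0,t_1]$ we have $\sqrt S\le\sigma\le S^2$ and $\mu_0-\eta(S)\le\mu\le\mu_0$. It remains to show that $M>Y(\cdot\,;\sigma(t),\mu(t))$ on this time interval.

Suppose that the two functions first touch at $(\xi,t)$. Then $\xi>a$, because $M(0,t)=0$ and $M>0$ elsewhere. Also $\xi<\Lambda$, because $M(R^2/2,t)=m_0>\mu$ and $M_\xi>0$. In particular $\xi>\lambda^2$, so $r>\lambda$ and $Z\ge M-4\xi F$. Put $k:=M_\xi=Y_\xi$ at this point. Then \eqref{Mxi} gives
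\begin{equation}\label{touch}
Y_t+4\xi\psi(k)F\ge2\xi\phi(k)Y_{\xi\xi}+\psi(k)Y,
\end{equation}
where $Y_t=Y_\sigma\sigma'+Y_\mu\mu'$ and $Y_{\xi\xi}$ denotes the derivative from the right.

Assume first that $\xi<\xi_1$. Then $S^{1/4}\le\sigma/2\le k\le\sigma$, so $\psi(k)\le\sigma\beta(S^{1/4})$. By \eqref{Yin}, the left-hand side of \eqref{touch} is at most $\frac14\sigma\xi\psi(\sigma)$. If $\xi<2a$, the right-hand side is at least
\[
\sigma\xi\,\phi(k)\,\sigma^{l+1}\ge\sigma^2\xi\ge\sigma\xi\psi(\sigma).
\]
If $\xi\ge2a$, it equals $\psi(\sigma)(\sigma\xi-d)\ge\frac38\sigma\xi\psi(\sigma)$. Both cases contradict \eqref{touch}.

Now assume that $\xi_1\le\xi<\Lambda$. If $k\le S^{1/4}$, then $p\le S^{-1/5}$ for large $S$, since $E(s)=s^{1+o(1)}$. If $k>S^{1/4}$, then $\beta(k)\le\beta(S^{1/4})$. As $\beta$ is bounded, in both cases
\[
4\xi\psi(k)\le4m_0p\,\beta(k)\le(1-p)S^{-1/8}+4m_0p\,\beta(S^{1/4}).
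\]
By \eqref{Yout}, the terms containing $F$ on the left of \eqref{touch} thus have a nonpositive sum. Using \eqref{Yout} and \eqref{psiE} for the other terms, we obtain
\[
-4\kappa(1-p)+\kappa\psi(k)\ge3\kappa\psi(k)-\kappa,
\]
that is, $4(1-p)+2\psi(k)\le1$. This is impossible, because $p\le\frac12$ if $k\le S^{1/4}$, and $\psi(k)\ge1$ if $k>S^{1/4}$.
\qed

\noindent{\bf Proof of Lemma~\ref{lemslow}.} Let $S_j:=S^{2^j}$ for $j\ge0$. Since $\psi$ is eventually increasing, for large $S$ we have
\[
\sum_{j\ge0}\tau(S_j)\le\frac8{c_2}\sum_{j\ge0}\int_{S_j^{1/4}}^{S_j^{1/2}}\frac{ds}{s\psi(s)}=\frac8{c_2}\int_{S^{1/4}}^\infty\frac{ds}{s\psi(s)}.
\]
By (b) we can fix $S\ge S_*$ with $\sum\tau(S_j)\le1$ and $\sum\eta(S_j)\le m_0/4$. Choose $u_0$ as above with $u_0\ge S$ on $\{\xi\le m_0/(2S)\}$; this requires only half of the mass. Since $Y(\xi;S,\frac{m_0}2)<S\xi$ and $Y\le\frac{m_0}2$, we have $M(\cdot,0)>Y(\cdot\,;S,\frac{m_0}2)$.

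If $\tm>1$, repeated application of Lemma~\ref{lemstep} yields times $t_j\le1$ with
\[
M\Big(\frac{m_0}{E(S_j)},t_j\Big)\ge\frac{m_0}4 .
\]
Then $\|u(t_j)\|_\infty\ge\frac14E(S_j)\to\infty$, which contradicts $\tm>1$.
\qed

\section{Global existence and infinite-time blowup}\label{global}
Here $\Omega$ is arbitrary again. Suppose that $u\le S$ in $\Omega\times(0,t)$, where $S\ge2$. The standard semigroup estimates give
\[
\|e^{s\Delta}u\|_\infty+\sqrt s\,\|\nabla e^{s\Delta}u\|_\infty\le C(\Omega)\min\{S,\,m(1+s^{-1})\}.
\]
Inserting this into the variation-of-constants formula for $v$, we obtain
\begin{equation}\label{heat}
\|v(t)\|_\infty\le c\ln S,\qquad\|\nabla v(t)\|_\infty\le c+c_3\sqrt{mS}.
\end{equation}
The constant $c$ depends on the initial data but not on $S$ or $t$, while $c_3$ depends only on $\Omega$.

\medskip
\noindent{\bf Proof of Lemma~\ref{lemglobal}.} We diagonalize the diffusion matrix, as is customary for triangular cross-diffusion systems. By regularity, the divergence of the integral forces $\psi(s)\le\ln^2s$ for large $s$. Hence $\phi\to0$, and $\hat\psi:=\psi/(1-\phi)$ is $o(s)$. Since $\hat\psi'$ has a limit, this limit is $0$. Fix $s_1>0$ such that $\phi\le\frac12$ and $\hat\psi'\le1$ on $[s_1,\infty)$. Let $P\in C^2([0,\infty))$ be strictly increasing with $P'=1/\hat\psi$ on $[s_1,\infty)$. Then $P(s)/\ln s\to\infty$ and $\int^\infty P'(s)\frac{ds}s=\infty$.

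Put $y:=P(u)+v$. Where $u>s_1$, we have $\phi(u)\nabla u-\psi(u)\nabla v=\nabla u-\psi(u)\nabla y$, and therefore
\begin{equation}\label{y}
y_t=\phi(u)\Delta y-\psi'(u)\nabla P(u)\cdot\nabla y+\hat\psi'(u)|\nabla y-\nabla v|^2+u-v .
\end{equation}
Let $S(t)$ solve $\frac d{dt}P(S)=(2+4c_3^2m)S$. It exists for all $t\ge0$, because $\int^\infty P'(s)\frac{ds}s=\infty$. We claim that $y<P(S(t))$ for all $t<\tm$ if $S(0)$ is large.

Otherwise there is a first point $(x,t)$ of equality, with $t>0$. Up to that time $u\le S(t)$. By \eqref{heat}, at this point $|\nabla v|^2\le4c_3^2mS$ and $P(u)\ge P(S)-c\ln S>P(s_1)$. Moreover $\nabla y=0$ and $\Delta y\le0$ there. This also holds for $x\in\partial\Omega$, since $y(\cdot,t)\in C^2(\bar\Omega)$ and $\frac{\partial y}{\partial\nu}=0$. Now \eqref{y} gives
\[
y_t\le|\nabla v|^2+u<\frac d{dt}P(S),
\]
a contradiction. Hence $u\le S(t)$ for all $t<\tm$, and so $\tm=\infty$.
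\qed

\noindent{\bf Proof of Lemma~\ref{lemsmall}.} We compare the masses above given levels, in the spirit of the symmetrization method of \cite{DN}. Let $c_4=c_4(\Omega)$ be such that $\|w\|_2\le c_4\|\nabla w\|_1$ for all $w\in W^{1,1}(\Omega)$ vanishing on at least half of $\Omega$. Assume that
\[
16c_3c_4m<\limsup_{s\to\infty}\frac{H(s)}s ,
\]
and set $k_0:=\max\{\|u_0\|_\infty,4m/|\Omega|\}$. For large $S$, \eqref{heat} gives $|\nabla v|\le\Gamma:=2c_3\sqrt{mS}$ on any time interval $[0,T]$ on which $u\le2S$. Define
\[
Q(k,t):=\io(u-k)_+,\qquad\bar Q(k):=\frac1{(4c_4\Gamma)^2}\int_k^\infty(G'(S)-G'(s))_+^2\,ds .
\]
We have
\[
\int_{k_0}^S(G'(S)-G'(s))\,ds=\int_{k_0}^S(s-k_0)G''(s)\,ds\ge\frac{H(S)-H(2k_0)}2 .
\]
By the Cauchy-Schwarz inequality we can therefore fix a large $S>2k_0$ with
\[
\bar Q(k_0)\ge\frac1m\Big(\frac{H(S)-H(2k_0)}{16c_3c_4S}\Big)^2>m .
\]
We claim that $Q<\bar Q+\eps$ on $[k_0,2S]\times[0,T]$ for every $\eps>0$. This gives $Q(S,t)=0$, that is, $u\le S$ on $[0,T]$. By continuity $u\le S$ then holds up to $\tm$, which proves the lemma.

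Suppose that equality first occurs at $(k,t)$. Then $t>0$, $k_0<k<2S$ and $Q(k,t)>0$. The convex function $Q(\cdot,t)$ is touched from above by a $C^1$ function, so it is differentiable at $k$. Thus $|\{u=k\}|=0$ and $A:=|\{u>k\}|=-\bar Q'(k)$. Since $A>0$, we have $k<S$ and
\[
\bar Q''(k)=\frac{\sqrt A\,G''(k)}{2c_4\Gamma}.
\]
Let $\chi_h(s):=h^{-2}\int_{-\infty}^s(h-|\tau-k|)_+\,d\tau$. As $h\to0$,
\[
\io\chi_h'(u)=\frac{Q(k+h,t)-2Q(k,t)+Q(k-h,t)}{h^2}\le\bar Q''(k)+o(1).
\]
For small $h$ the function $\chi_h(u)$ vanishes on $\{u\le k_0/2\}$, which is at least half of $\Omega$. Hence
\[
P_h:=\io\chi_h'(u)|\nabla u|\ge\frac{\sqrt A}{c_4}-o(1).
\]
The Cauchy-Schwarz inequality now gives $\io\chi_h'(u)|\nabla u|^2\ge P_h\big(2\Gamma/G''(k)-o(1)\big)$. As $\phi/G''=\psi$, it follows that
\[
\io\chi_h(u)u_t=\io\chi_h'(u)\big(\psi(u)\nabla u\cdot\nabla v-\phi(u)|\nabla u|^2\big)\le-P_h\big(\Gamma\psi(k)-o(1)\big).
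\]
Letting $h\to0$ we obtain $Q_t(k,t)=\int_{\{u>k\}}u_t<0$. This is impossible at a first touching point.
\qed

\noindent{\bf Proof of Theorem~\ref{theo3}.} Global existence is Lemma~\ref{lemglobal}. By Lemma~\ref{lemreg}, the estimate \eqref{FD0} is available. If $u$ is bounded, then $\F$ is bounded below by \eqref{Fz}. So \eqref{liap} provides times $t_j\to\infty$ at which $\D\to0$. Since $u/\sqrt{\psi(u)}$ is bounded as well, \eqref{FD0} gives
\[
-\F(u_0,v_0)\le\lim_{j\to\infty}\big(-\F(u(t_j),v(t_j))\big)\le C\ln2 .
\]
Hence we may take $K(m):=C$. The density argument in the proof of Theorem~\ref{theo1} used only \eqref{H0}, so it applies here too.
\qed

\end{document}
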